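\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}

\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1:} \ \textit{#2}\par\smallskip}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{A short proof that $f(7)=17$ for intersecting hypergraphs
attaining Ryser's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(r)$ be the least number of edges in an intersecting $r$-partite
hypergraph that cannot be covered by $r-2$ vertices. Aharoni, Bar\'at and
Wanless proved that $f(7)=17$, using a computer for the upper bound and a
structural case analysis for the lower bound. We give a short, self-contained
proof that needs no computer. For the upper bound we describe their example by
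nine perfect matchings of $K_8$. For the lower bound we estimate a single
weighted count of the vertices in two ways.

The same count gives $f(r)>(2+\sqrt2)(r-5/2)$, improving their bound
$3.052r+O(1)$, and leads to a short proof that $f(6)=13$.

\bigskip
Keywords: Ryser's conjecture; intersecting hypergraph; covering number;
perfect matching.
\end{abstract}

\section{Introduction}

The edges of a hypergraph $H$ will also be called \emph{lines}. We write $|H|$
for their number, $\deg_H(v)$ for the number of lines through a vertex $v$, and
$\Delta(H)$ for the maximum degree. Repeated lines are allowed and are counted
with multiplicity. Deleting all lines through $v$ leaves a hypergraph $H-v$.
A \emph{cover} is a vertex set that meets all lines, and $\tau(H)$ is the least
size of a cover. We call $H$ \emph{intersecting} if any two lines meet, and
\emph{$r$-partite} if its vertices are divided into $r$ \emph{sides}, each of
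which meets each line exactly once.

For intersecting $r$-partite hypergraphs, Ryser's conjecture asserts that
$\tau\le r-1$. Counterexamples for certain large $r$ have recently been
announced \cite{OAI}. Mansour, Song and Yuster \cite{MSY} asked for the least
number $f(r)$ of lines in an intersecting $r$-partite hypergraph with
$\tau\ge r-1$; we put $f(r)=\infty$ if there is no such hypergraph. They showed
that $f(3)=3$, $f(4)=6$ and $f(5)=9$. Projective planes show that $f(r)$ is
finite when $r-1$ is a prime power, and the first value that they miss is $r=7$.
The main theorem of Aharoni, Bar\'at and Wanless \cite{ABW} settles this case:
\[
f(7)=17.
\]
They also proved that $f(6)=13$ and that $f(r)\ge 293r/96+O(1)$.

In \cite{ABW}, the covering number of the $17$-line example is found by
computer. The lower bound starts from the result $f(7)\ge14$ of \cite{MSY},
and uses a structure lemma for hypergraphs with $7$ lines, a theorem on maximum
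degrees, and five cases, the last of which has four subcases. Abu-Khazneh and
Pokrovskiy \cite{AP} independently obtained $f(6)=13$ and, also by computer,
$f(7)\le22$. A later construction of Abu-Khazneh, Bar\'at, Pokrovskiy and
Szab\'o \cite{ABPS} shows without a computer that $f(r)$ is finite when $r-2$
is a prime power. Applied to the plane of order $5$ it produces more than $24$
lines, so it does not determine $f(7)$.

In \S\ref{s:seven} we prove that $f(7)=17$ by hand, assuming no earlier result.
In \S\ref{s:other}, which is not needed for that proof, we use the same method
to improve the general lower bound and to recover $f(6)=13$.

Both examples in this paper are relabellings of examples in \cite{ABW}; only
the arguments that verify them are new. Counting pairs of lines is standard
\cite{MSY,ABW}. Lemma~\ref{l:cover} below is proved for sides in
\cite[Lemma~2.3]{ABW}, and is applied to the lines through a deleted vertex in
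Case~5 of the proof that $f(7)=17$ given there. The new ingredient in the lower
bounds is the weight of Lemma~\ref{l:weight}. It turns all these observations
into estimates for one quantity, so that no structural analysis is needed.

\section{Why is $\boldsymbol{f(7)=17}$?}\label{s:seven}

We begin with the example. Its $17$ lines are named by the \emph{digits}
$1,\dots,8$ and the \emph{letters} $a,b,c,d,p,q,x,y,z$. A vertex is written as
the list of lines through it. Each row below partitions the $17$ names, so the
rows are the sides of a $7$-partite hypergraph $E$.
\[
\begin{array}{llll|ll}
12px  & 36d  & 47z  & 58by  & cq     & a\\
13abq & 26   & 48   & 57cdp & xy     & z\\
14dy  & 27b  & 38z  & 56qx  & ap     & c\\
18c   & 25z  & 34px & 67ay  & dq     & b\\
16z   & 23cy & 45a  & 78qx  & bp     & d\\
15    & 24q  & 37   & 68p   & abcdxz & y\\
17    & 28ad & 35   & 46bc  & pqyz   & x
\end{array}
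\]
(Read row by row, the lines in display (1) of \cite{ABW} are
$1$, $2$, $d$, $y$, $a$, $3$, $p$, $4$, $8$, $7$, $x$, $z$, $q$, $5$, $6$, $b$,
$c$.)

The $28$ vertices to the left of the bar correspond to the edges of the
complete graph $K_8$ on the digits. We call them \emph{pairs} and name them by
their two digits. The other vertices are \emph{extra}. The pairs on each letter
form a perfect matching of $K_8$:
\begin{equation}\label{e:match}
\begin{array}{l@{\qquad}l@{\qquad}l}
a:\ \mathbf{13},\mathbf{28},45,67 & p:\ 12,34,57,68 & x:\ 12,34,56,78\\
b:\ \mathbf{13},\mathbf{46},27,58 & q:\ 13,24,56,78 & y:\ 14,23,58,67\\
c:\ \mathbf{57},\mathbf{46},18,23 &                 & z:\ 16,25,38,47\\
d:\ \mathbf{57},\mathbf{28},14,36
\end{array}
\end{equation}
Call $13,57,28,46$ \emph{heavy}. A heavy pair lies on two of $a,b,c,d$, and any
other pair lies on at most one. Call a pair \emph{mixed} if it has one odd and
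one even digit. The matchings $x,y,z$ are disjoint and consist of mixed pairs,
and no pair on $x$ or $z$ lies on any of $a,b,c,d$. Finally, $E$ has an
automorphism that adds $4$ to each digit modulo $8$ and acts on the letters as
$(a\,c)(b\,d)(p\,q)$.

\begin{lemma}\label{l:example}
The hypergraph $E$ is intersecting and $\tau(E)=6$.
\end{lemma}

\begin{proof}
Any two digits meet, and by \eqref{e:match} each letter meets each digit. Two
letters meet at $abcdxz$ or $pqyz$ unless one is in $\{p,q,y\}$ and the other
is in $\{a,b,c,d,x\}$. The latter five lines meet $p$ at $ap,bp,57,12$, meet
$q$ at $13,cq,dq,56$, and meet $y$ at $67,58,23,14,xy$. So $E$ is intersecting.

Each side is a cover of size $6$. Suppose that $C$ is a cover with $|C|\le5$.
Covering the digits takes at least four pairs. Hence, if $C$ contains an extra
vertex, the rest of $C$ is a perfect matching $M$ of $K_8$.

\case{1}{$C$ contains $abcdxz$.}

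Then $M$ contains a pair from each of $p,q,y$. These three letters induce the
three different perfect matchings of $\{1,2,3,4\}$, and likewise of
$\{5,6,7,8\}$. Two of the three pairs lie in the same one of these $4$-sets, so
they share exactly one digit. This is impossible in a matching.

\case{2}{$C$ contains one of $xy$, $pqyz$, $x$, $y$, $z$.}

Then $M$ covers $a,b,c,d$ and contains a pair on $x$ or $z$. The other three
pairs of $M$ must cover $a,b,c,d$, so one of them, say $h$, is heavy. By
\eqref{e:match}, on the two of these letters that miss $h$, every non-heavy
pair shares a digit with $h$. Therefore the heavy pairs of $M$ cover all of
$a,b,c,d$, which forces $\{13,57\}\subseteq M$ or $\{28,46\}\subseteq M$. But
then $M$ has no mixed pair, and so no pair on $x$ or $z$.

\case{3}{$C$ contains no extra vertex on $x$, $y$ or $z$.}

Then $C$ contains three distinct mixed pairs $v_x,v_y,v_z$, on $x,y,z$
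respectively. Using the automorphism, assume that $v_x\in\{12,34\}$. These three
pairs leave uncovered the line $q$, three of $a,b,c,d$, an odd digit and an even
digit. So $C$ has two further vertices, each on at least one of $a,b,c,d$, and
one of them is a heavy pair. A heavy pair is not mixed, so the other is also a
pair. The only pair on both $q$ and one of $a,b,c,d$ is $13$. Thus
$C=\{v_x,v_y,v_z,13,u\}$, where the pair $u$ has an even digit.

Now consider the six lines $5,6,7,8,c,d$. The pairs $v_x$ and $13$ cover none of
them, $v_z$ covers one, and every pair except $57$ covers at most two. So $C$
covers at most five of them, a contradiction.
\end{proof}

We turn to the lower bound. Any $m$ lines of an intersecting hypergraph can be
covered two at a time, using at most $\lceil m/2\rceil$ vertices. This has the
following consequence.

\begin{lemma}\label{l:cover}
Every cover $C$ of an intersecting hypergraph $G$ satisfies
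\[
\sum_{u\in C}\min\{\deg_G(u),2\}\ge 2\tau(G)-1.
\]
\end{lemma}

\begin{proof}
Let $C$ have $i$ vertices of degree $1$ and $j$ of larger degree. The latter
miss at most $i$ lines, so $\tau(G)\le j+(i+1)/2$.
\end{proof}

Give a vertex \emph{weight} $0$ if it has degree $0$, weight $2$ if it has
degree $1$, and weight $3$ otherwise. Let $w(G)$ be the total weight of the
vertices of $G$.

\begin{lemma}\label{l:weight}
Let $G$ be an intersecting $r$-partite hypergraph with $m$ lines and
$\tau(G)\ge t$.
\begin{enumerate}
\item[\rm(a)] $w(G)\ge r(3t-1)$.
\item[\rm(b)] If $\Delta(G)\le4$ and $G$ has $n_4$ vertices of degree $4$, then
$w(G)\le 2rm-\binom m2+n_4$.
\item[\rm(c)] If $v$ has degree $k$, then $w(G)\le w(G-v)+3+k(2r-2t+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vertex of degree $i\ge1$ has weight $1+\min\{i,2\}$. The non-isolated
vertices of a side form a cover, so by Lemma~\ref{l:cover} their total weight is
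at least $t+(2t-1)$.

(b) A vertex of degree $i$ has weight $2i-\binom i2$ if $i\le3$, and one more
than this if $i=4$. Now use $\sum_u\deg_G(u)=rm$ and
$\sum_u\binom{\deg_G(u)}2\ge\binom m2$, the latter because any two lines meet.

(c) Put $G'=G-v$, so that $\tau(G')\ge t-1$, and restore the $k$ lines through
$v$ one at a time. The weight of $v$ rises by at most $3$ in all. Restoring a
line $e$ raises the weight of each $u\in e\setminus\{v\}$ by at most
$2-\min\{\deg_{G'}(u),2\}$. Since $e\setminus\{v\}$ is a cover of $G'$,
Lemma~\ref{l:cover} bounds the sum of these increases by
$2(r-1)-(2t-3)=2r-2t+1$.
\end{proof}

\begin{theorem}\label{t:seven}
$f(7)=17$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:example} gives $f(7)\le17$. Suppose that $H$ is an intersecting
$7$-partite hypergraph with $\tau(H)\ge6$ and $|H|\le16$. By repeating lines we
may assume that $|H|=16$. No three vertices cover $12$ lines, since two more
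would then complete a cover. Part (a) of Lemma~\ref{l:weight} gives
$w(H)\ge119$. We contradict this using parts (b) and (c).

If $\Delta(H)\le4$, then each side has at most two vertices of degree $4$, so
\[
w(H)\le 14\cdot16-\tbinom{16}2+14=118.
\]
Otherwise let $v$ have degree $k\ge5$ and put $H'=H-v$, so that $\tau(H')\ge5$.
If $\Delta(H')\le3$, then
\[
w(H)\le 14(16-k)-\tbinom{16-k}2+(3+3k)=117-\tbinom{k-4}2\le117.
\]
Otherwise let $u$ have degree at least $4$ in $H'$ and put $H''=H'-u$. As
$\tau(H'')\ge4$, we have $|H''|\ge7$. Hence $k=5$, $\deg_{H'}(u)=4$ and
$|H''|=7$. Also $\Delta(H'')\le2$, since no three vertices cover $12$ lines of
$H$. Applying (b) to $H''$, and (c) with $t=5$ and then $t=6$, we get
\[
w(H)\le 14\cdot7-\tbinom72+(3+4\cdot5)+(3+5\cdot3)=118.\qedhere
\]
\end{proof}

\section{Other values of $\boldsymbol{r}$}\label{s:other}

For general $r$ we delete vertices of degree at least $4$ until none is left.
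Sivashankar \cite{Siv} uses this reduction for the non-partite analogue of
$f(r)$, introduced by Erd\H{o}s and Lov\'asz. Here we keep track of the weight
during the deletions.

\begin{theorem}\label{t:general}
For every $r\ge2$ we have $f(r)>2r-5+\sqrt{2r^2-10r+14}$.
\end{theorem}

\begin{proof}
Let $H_0$ be an intersecting $r$-partite hypergraph with $\tau(H_0)\ge r-1$. As
long as $H_{j-1}$ has a vertex $v_j$ of degree $k_j\ge4$, put
$H_j=H_{j-1}-v_j$. Write $s_j=k_1+\dots+k_j$ and $s_0=0$, so that $s_j\ge4j$.
Since $\tau(H_{j-1})\ge r-j$, Lemma~\ref{l:weight}(c) gives
\begin{align*}
w(H_{j-1})-w(H_j)&\le 3+k_j(2j+1)\le\tfrac14k_j(8j+7)
\le\tfrac14k_j(s_j+s_{j-1}+11)\\
&=\tfrac14s_j(s_j+11)-\tfrac14s_{j-1}(s_{j-1}+11).
\end{align*}
Suppose that the process stops with $s$ lines deleted and $m$ lines left. Sum
over $j$, and apply Lemma~\ref{l:weight}(a) to $H_0$ and
Lemma~\ref{l:weight}(b) to the final hypergraph. This yields
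\[
r(3r-4)\le w(H_0)\le 2rm-\tbinom m2+\tfrac14s(s+11).
\]
With $\alpha=s+\frac{11}2$ and $\beta=2r+\frac12-m$, the inequality becomes
\[
\tfrac12\alpha^2-\beta^2\ge 2r^2-10r+\tfrac{119}8.
\]
The right hand side is positive and $\alpha>0$, so $\alpha>\beta$. Moreover,
\[
(\alpha-\beta)^2=\tfrac12\alpha^2-\beta^2+\tfrac12(\alpha-2\beta)^2
>2r^2-10r+14.
\]
The theorem follows, because $|H_0|=s+m=2r-5+\alpha-\beta$.
\end{proof}

Since $2r^2-10r+14>2(r-5/2)^2$, the constant $3.052$ of \cite{ABW} can be
replaced by $3.414$.

\begin{corollary}\label{c:general}
$f(r)>(2+\sqrt2)(r-5/2)$ for every $r\ge2$.
\end{corollary}

For $r=3,4,5$, Theorem~\ref{t:general} gives the sharp lower bounds $3,6,9$. It
is also sharp for $r=6$, so we recover the following result of \cite{ABW,AP}.

\begin{theorem}\label{t:six}
$f(6)=13$.
\end{theorem}

\begin{proof}
Theorem~\ref{t:general} gives $f(6)>7+\sqrt{26}>12$. For the upper bound we use
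the non-linear $13$-line example of \cite{ABW}. Name its lines $o$ and
$a_i,b_i,c_i,d_i$, with subscripts modulo $3$. The six sides are the two rows
\[
\begin{array}{lllll}
ob_1c_1    & a_3b_2b_3d_1 & c_2d_2d_3 & a_2c_3 & a_1\\
oa_1a_2d_1 & a_3b_1c_2c_3 & c_1d_3    & b_2d_2 & b_3
\end{array}
\]
and their images under cyclic shifts of the subscripts. In the vertices shown,
each of $a,b,c,d$ occurs with $o$ and with itself, and any two of them occur
together with all three differences of subscripts. So the hypergraph is
intersecting. Suppose that it has a cover $C$ of size $4$. As $C$ covers $o$, we
may assume that it contains $oa_1a_2d_1$ or $ob_1c_1$.

In the first case three vertices must cover the other nine lines. The traces of
vertices on these lines that have size at least $3$ are
\[
a_3b_1c_2c_3,\quad a_3b_2b_3,\quad b_1b_3d_2,\quad b_1b_2d_3,\quad
b_2c_1c_3,\quad b_3c_1c_2,\quad c_2d_2d_3.
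\]
The first meets all the others, so if it is used then at most $4+2+2$ lines are
covered. Hence three disjoint triples are needed. But the only triple containing
$a_3$ meets both triples containing $b_1$.

In the second case three vertices must cover the other ten lines. Only
$a_3b_2b_3d_1$ covers four of these, so it belongs to $C$. Of the remaining six
lines $a_1,a_2,c_2,c_3,d_2,d_3$, a vertex on $a_1$ covers at most two and any
vertex covers at most three. This is again a contradiction.
\end{proof}

It is conjectured in \cite{MSY} that $f(r)=O(r)$. We close with a question in
the other direction.

\begin{problem}
Can a different choice of weights improve the constant $2+\sqrt2$ in
Corollary~\ref{c:general}?
\end{problem}

\end{document}
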